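\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dca}{\mathcal{D}}
\newcommand{\Sh}{\check S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{Cross Ratios, Normal Forms and Geometric Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartnick and Strubel extended the classical cross ratio to the Shilov boundaries of all bounded symmetric domains of tube type, and characterized the extension by its behaviour under morphisms and products. We give a short proof of their theorem which uses no kernel functions: three of the points are moved to $0$, $\pm e$, $\infty$, and the cross ratio is the signed geometric mean of the eigenvalues of the fourth. We show that continuity, which is tacitly assumed in the original uniqueness proof, cannot be dispensed with. The same normal form gives a short proof that maximal representations are well-displacing.
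\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We revisit two results of Hartnick and Strubel \cite{HS}:
\begin{itemize}
\item[(a)] their main theorem, on the existence and uniqueness of a functorial cross ratio for bounded symmetric domains of tube type;
\item[(b)] its application to translation lengths of maximal representations.
\end{itemize}
The starting point for (a) is the classical cross ratio
\[[a:b:c:d]:=\frac{(a-d)(c-b)}{(c-d)(a-b)}\]
on the boundary $S^1$ of the unit disc $\D$. In higher rank the circle is replaced by the Shilov boundary $\Sh$, and quadruples of distinct points by the set $\Sh^{(4+)}$ of \emph{extremal} quadruples, all of whose triples have maximal or minimal Maslov index. (Section \ref{SecPrelim} contains the definitions.)

\begin{theorem}[Hartnick--Strubel]\label{Main}
There is exactly one way to assign to each bounded symmetric domain $\Dca$ of tube type, with Shilov boundary $\Sh$, a continuous function $B_{\Sh}:\Sh^{(4+)}\to\R^\times$ so that the following hold:
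\begin{itemize}
\item[(i)] Every biholomorphic automorphism of $\Dca$ preserves $B_{\Sh}$.
\item[(ii)] The boundary extension $\bar f$ of a balanced tight morphism $f:\Dca_1\to\Dca_2$ satisfies $B_{\Sh_2}(\bar f(q))=B_{\Sh_1}(q)$ for all $q\in\Sh_1^{(4+)}$.
\item[(iii)] For $\Dca=\Dca_1\times\Dca_2$, with factors of ranks $r_1,r_2$ and projections $\bar p_j:\Sh\to\Sh_j$,
\[B_{\Sh}(q)^{r_1+r_2}=B_{\Sh_1}(\bar p_1(q))^{r_1}\,B_{\Sh_2}(\bar p_2(q))^{r_2}\qquad(q\in\Sh^{(4+)}).\]
\item[(iv)] $B_{S^1}(a,b,c,d)=[a:b:c:d]$.
\end{itemize}
\end{theorem}

(The proof occupies Sections \ref{SecConstr} and \ref{SecChar}.)

The word ``continuous'' does not appear in \cite[Thm.~1.1]{HS}. However, the functions constructed there are continuous, and the uniqueness proof in \cite[Sec.~5.3]{HS} uses continuity when it takes a sign to be locally constant. The statement has to be read in this way: without continuity, (i)--(iv) determine $|B_{\Sh}|$ but not its sign (Example \ref{ExCont}).

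The original proof, which builds on work of Clerc and \O rsted \cite{CO}, generalizes the four-term \emph{formula} for the cross ratio. It takes fractional powers of the Bergman kernels of the irreducible factors, recombines them with suitable weights and extends the result to the boundary. Functoriality is then deduced from kernel identities of \cite{CO} by lifting morphisms to covering groups, and a further argument shows that the values are real.

We generalize instead the \emph{normalization} $[0:1:\infty:x]=x$. Realize $\Dca$ as a tube in the complexification of a Euclidean Jordan algebra $V$ with unit $e$ and rank $r$. Any extremal quadruple can be moved to $(0,\eps e,\infty,\eps x)$, where $\eps=\pm1$ and the eigenvalues $\lambda_1,\dots,\lambda_r$ of $x\in V$ have a common sign $s$. We put
\begin{equation}\label{IntroDef}
B_{\Sh}(0,\eps e,\infty,\eps x):=s\cdot|\lambda_1\cdots\lambda_r|^{1/r}.
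\end{equation}
This is real from the outset, and it makes no difference whether $\Dca$ is irreducible. It is functorial because $\log|B_{\Sh}|$ is a normalized trace, and balanced morphisms preserve the normalized trace by definition. The point to be checked is that \eqref{IntroDef} is well defined. This comes down to Cartan's linearity theorem and a second order Taylor expansion. Apart from textbook material \cite{FK}, we need only the basic properties of the notions occurring in the statement. No result of \cite{HS} is used.

The ingredients have precedents. The normal form appears in \cite[Prop.~2.5]{HS}, as a tool for studying a cross ratio that has already been constructed, and our uniqueness argument is essentially that of \cite{HS}. In the symplectic case the $\lambda_j$ are, up to conventions, the eigenvalues of the matrix-valued cross ratio going back to Siegel \cite{Siegel,BP}. Related invariants on other flag manifolds are studied in \cite{Beyrer,BGLPW} and \cite[Sec.~4.3]{GW}. Lemma \ref{Rigid} is classical, and its second half is a form of Kadison's theorem on unital isometries \cite{Kadison}. Our contribution is to take the normal form as the definition, which removes the kernel theory altogether. We know of no earlier proof of Theorem \ref{Main} other than the original one.

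For (b), let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus at least two, with a finite generating set $S$. Write $l_S(\gamma)$ for the least word length of a conjugate of $\gamma$, and $\tau_X(g):=\inf_{z\in X}d(z,gz)$ for the translation length of an isometry $g$ of a metric space $X$.

\begin{theorem}[Hartnick--Strubel]\label{WD}
Let $\Dca$ be any bounded symmetric domain, with its Bergman metric, and let $\rho:\Gamma\to{\rm Aut}(\Dca)^0$ be maximal. Then there are $A,A'>0$ with $\tau_{\Dca}(\rho(\gamma))\geq A\cdot l_S(\gamma)-A'$ for all $\gamma\in\Gamma$.
\end{theorem}

(The proof is given in Section \ref{SecWD}.)

Earlier work on symplectic and other classical groups is due to Labourie \cite{Lab} and Wienhard \cite{W}. Like \cite{HS}, we start from the monotone limit curve of Burger, Iozzi and Wienhard \cite{BIW}, but we use neither its continuity nor the Anosov property.

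The article is organized as follows. Section \ref{SecPrelim} lists definitions and standard facts. In Section \ref{SecConstr} we construct the cross ratio, and in Section \ref{SecChar} we verify (i)--(iv) and prove uniqueness. Section \ref{SecWD}, which is not needed for Theorem \ref{Main}, treats translation lengths.

\section{Preliminaries on bounded symmetric domains}\label{SecPrelim}

Here we fix notation and state the facts that will be taken for granted. Those in the first two subsections can be found in \cite[Ch.~III and X]{FK}.

\subsection{Euclidean Jordan algebras}
Let $V$ be a Euclidean Jordan algebra, not necessarily simple, with unit $e$ and rank $r$. By the spectral theorem, every $x\in V$ can be written as $x=\sum_{j=1}^r\lambda_jc_j$. Here $(c_j)$ is a \emph{Jordan frame}, i.e.\ a system of orthogonal primitive idempotents with sum $e$, and the $\lambda_j\in\R$ are the \emph{eigenvalues} of $x$. We put
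\[\det x:=\prod\lambda_j,\qquad \av_V(x):=\frac1r\tr x=\frac1r\sum\lambda_j,\qquad F(x):=\sum F(\lambda_j)c_j,\]
where $F$ is any function defined on the eigenvalues. The elements with positive eigenvalues form an open convex cone $\Omega=\Omega_V$. For $y\in\Omega$, the operator $P(y):z\mapsto 2y(yz)-y^2z$ maps $\Omega$ onto itself, $e$ to $y^2$, and $y^{-2}$ to $e$.

Homomorphisms $\alpha:V\to W$ are assumed unital and are extended $\C$-linearly. They commute with polynomials. Hence every eigenvalue of $\alpha(x)$ is an eigenvalue of $x$, and by interpolation
\begin{equation}\label{Calculus}
\alpha(F(x))=F(\alpha(x)).
\end{equation}

\subsection{The domain and its automorphisms}\label{SubsecAut}
The Cayley transform
\[p(z)=(z-ie)(z+ie)^{-1}=e-2i(z+ie)^{-1}\]
maps the tube $V+i\Omega$ biholomorphically onto a bounded circled domain $\Dca_V\subset V\otimes\C$. Up to isomorphism these are all the bounded symmetric domains of tube type. The Shilov boundary of $\Dca_V$ is
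\[\Sh_V=\{w\mid \bar w=w^{-1}\}=\exp(iV).\]
The group $G_V:={\rm Aut}(\Dca_V)^0$ acts continuously on $\overline{\Dca_V}$, and transitively on $\Dca_V$ and on $\Sh_V$. By \emph{Cartan's theorem}, a biholomorphism of bounded circled domains which fixes the origin is linear. Consequently every biholomorphism $\Dca_V\to\Dca_W$ extends to a homeomorphism of the closures taking $\Sh_V$ to $\Sh_W$.

We work in tube coordinates unless we refer to the \emph{bounded picture}. Thus $p$ identifies $V$ with an open subset of $\Sh_V$, whose points we call \emph{finite}. It consists of the $w\in\Sh_V$ without eigenvalue $1$. The points $0$ and $e$ of the bounded picture are written $ie$ and $\infty$.

We call the following automorphisms \emph{elementary}:
\begin{itemize}
\item the \emph{rotations} $w\mapsto\zeta w$ of the bounded picture, where $|\zeta|=1$;
\item the \emph{affine maps} $z\mapsto P(y)z+u$, where $y\in\Omega$ and $u\in V$.
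\end{itemize}
They lie in $G_V$, since their parameters range over connected sets. The rotation by $-1$ is the inversion $z\mapsto-z^{-1}$, which exchanges $0$ and $\infty$. Affine maps fix $\infty$, because $p(u+ity^2)\to e$ as $t\to\infty$, and they can move $ie$ to any point of the tube.

A homomorphism $\alpha:V\to W$ commutes with $p$ and maps $\Dca_V,\Sh_V,\infty$ to $\Dca_W,\Sh_W,\infty$. If $g$ is a product of elementary maps, then replacing the parameters $\zeta,y,u$ by $\zeta,\alpha(y),\alpha(u)$ gives an element $g'\in G_W$ with
\begin{equation}\label{Intertwine}
\alpha\circ g=g'\circ\alpha.
\end{equation}

\subsection{Extremal quadruples and balanced morphisms}\label{SubsecExt}
Two points of $\Sh_V$ are \emph{transverse} if they form a pair in the open $G_V$-orbit of $\Sh_V^2$. The \emph{Maslov index} $\mu$ is an alternating function on pairwise transverse triples with values in $[-r,r]$. Both notions are invariant under $G_V$ and under isomorphisms of Jordan algebras. For points $w_k=\sum_j\zeta_{kj}c_j$ with a common frame they are computed coordinatewise: $w_1$ and $w_2$ are transverse iff $\zeta_{1j}\neq\zeta_{2j}$ for all $j$, and
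\begin{equation}\label{Maslov}
\mu(w_1,w_2,w_3)=\sum_{j=1}^r o(\zeta_{1j},\zeta_{2j},\zeta_{3j}),
\end{equation}
where $o=\pm1$ is the orientation of a triple in $S^1\cong\R\cup\{\infty\}$; see \cite{CO} and \cite[Sec.~IV]{CN}. In particular, $x\in V$ is transverse to $0$ iff it is invertible. By translation, $x,x'\in V$ are transverse iff $x-x'$ is invertible.

A pairwise transverse triple is \emph{maximal} if $\mu=r$. A pairwise transverse quadruple is \emph{extremal} if $\mu=\pm r$ on each of its triples.

A homomorphism $\alpha:V\to W$ is \emph{balanced} if $\av_W\circ\,\alpha=\av_V$. A \emph{morphism} of bounded symmetric domains is a holomorphic map intertwining the point symmetries. As in \cite[Def.~4.4]{HS}, a tight morphism $f:\Dca_1\to\Dca_2$ is \emph{balanced} if suitable isomorphisms $\Dca_1\cong\Dca_V$ and $\Dca_2\cong\Dca_W$ turn it into a balanced homomorphism. Tightness means that the pullback of the normalized K\"ahler form has the same supremum over geodesic triangles as the form itself. It will enter only through its basic examples \cite{Tight}: isomorphisms, maximal polydiscs $\D^r\to\Dca_V$, $(\zeta_j)\mapsto\sum\zeta_jc_j$, and the diagonal $\D\to\D^r$ are tight morphisms.

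\section{Construction of generalized cross ratios}\label{SecConstr}

We first bring every extremal quadruple into a normal form. We then show that this form is unique up to isomorphisms of Jordan algebras, which allows us to read off the cross ratio from it.

\subsection{Existence of normal forms}
For $\eps=\pm1$ and $x\in V$ put
\[q_\eps(x):=(0,\eps e,\infty,\eps x)\in\Sh_V^4.\]
Call $x$ \emph{admissible} if one of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$ contains all its eigenvalues.

\begin{lemma}\label{Admissible}
The quadruple $q_\eps(x)$ is extremal iff $x$ is admissible.
\end{lemma}
\begin{proof}
A frame for $x$ is a common frame for all four points, with $j$th coordinates $(0,\eps,\infty,\eps\lambda_j)$. Pairwise transversality means that no $\lambda_j$ is $0$ or $1$. By \eqref{Maslov}, extremality then means that these $r$ quadruples on the circle have the same cyclic order, i.e.\ that all $\lambda_j$ lie in the same component of $\R\setminus\{0,1\}$.
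\end{proof}

\begin{proposition}\label{Normal}
For every extremal quadruple $q$ there is a product $g$ of elementary maps such that $gq=q_\eps(x)$ for some $\eps$ and some admissible $x$. Locally, $x$ can be chosen to depend continuously on $q$.
\end{proposition}
\begin{proof}
All but finitely many rotations make the four points finite, so we may assume $q=(a,b,c,d)\in V^4$. The map
\[z\mapsto z':=(c-z)^{-1}-(c-a)^{-1}\]
is composed of two translations and the inversion, and takes $q$ to $(0,b',\infty,d')$. Write $\mu(0,b',\infty)=\eps r$. Then $\eps b'\in\Omega$ by \eqref{Maslov}. With $y:=(\eps b')^{-1/2}$, the map $P(y)$ takes $(0,b',\infty,d')$ to $q_\eps(x)$, where
\begin{equation}\label{Explicit}
x=\eps P(y)d'.
\end{equation}
This element is admissible by Lemma \ref{Admissible}. The same rotation and the same $\eps$ work for all nearby extremal quadruples, and \eqref{Explicit} is continuous in $a,b,c,d$.
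\end{proof}

\subsection{Uniqueness of normal forms}

\begin{lemma}\label{Rigid}
Every biholomorphism $f:\Dca_V\to\Dca_W$ with $f(\infty)=\infty$ has the form
\[f(z)=P(y)\alpha(z)+u,\]
where $y\in\Omega_W$, $u\in W$ and $\alpha:V\to W$ is an isomorphism of Jordan algebras.
\end{lemma}
\begin{proof}
Write $f(ie)=u+iy^2$ with $y\in\Omega_W$, and define a biholomorphism $\alpha$ by the displayed formula. It fixes $ie$ and $\infty$. In the bounded picture it therefore fixes $0$ and $e$, and it is linear by Cartan's theorem. Staying in that picture, for $x\in V$ and $t\in\R$ the point
\[w_t:=\alpha(\exp(itx))=e+it\,\alpha(x)-\tfrac{t^2}{2}\,\alpha(x^2)+O(t^3)\]
lies in $\Sh_W$, so $w_t\overline{w_t}=e$. The coefficient of $t$ gives $\alpha(x)=\overline{\alpha(x)}$, so $\alpha(V)\subset W$. The coefficient of $t^2$ then gives $\alpha(x^2)=\alpha(x)^2$. Hence $\alpha$ is an isomorphism of Jordan algebras. As it commutes with $p$, it is given by the same linear map in tube coordinates.
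\end{proof}

\begin{corollary}\label{Unique}
Every biholomorphism $f:\Dca_V\to\Dca_W$ preserves extremality. If it maps $q_\eps(x)$ to $q_{\eps'}(x')$, then $x$ and $x'$ have the same eigenvalues, with the same multiplicities.
\end{corollary}
\begin{proof}
Since $G_W$ is transitive on $\Sh_W$, the lemma shows that $f$ is an isomorphism of Jordan algebras followed by an element of $G_W$. This proves the first claim. In the second, $f$ itself has the form given in the lemma. From $f(0)=0$ we get $u=0$. From $f(\eps e)=\eps'e$ we get $\eps y^2=\eps'e$, so $\eps=\eps'$ and $y=e$. Thus $x'=\alpha(x)$.
\end{proof}

\subsection{Definition and invariance}
For $x\in s\Omega$, where $s=\pm1$, consider the \emph{signed geometric mean}
\begin{equation}\label{Mean}
m(x):=s\,|\det x|^{1/r}=s\exp\big(\av_V(\log(sx))\big).
\end{equation}
It satisfies $m(x)^r=\det x$ and $m(\lambda e)=\lambda$.

\begin{definition}\label{DefB}
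Let $\Dca$ be of tube type and $q\in\Sh^{(4+)}$. Choose a biholomorphism from $\Dca$ to some $\Dca_V$ which takes $q$ to some $q_\eps(x)$. The \emph{generalized cross ratio} of $q$ is
\[B_{\Sh}(q):=m(x)\in\R^\times.\]
\end{definition}

By Proposition \ref{Normal} such a choice exists, and by Corollary \ref{Unique} the result does not depend on it. In particular, the generalized cross ratio is preserved by all biholomorphisms between domains of tube type. It is continuous by the second part of Proposition \ref{Normal}.

\section{Proof of the functorial characterization}\label{SecChar}

We now prove Theorem \ref{Main}, and then explain why continuity belongs in its statement.

\subsection{Existence}
Property (i) has just been observed, and for the others we may work with the domains $\Dca_V$. Let $\alpha:V\to W$ be any homomorphism and $q\in\Sh_V^{(4+)}$, and write $gq=q_\eps(x)$ as in Proposition \ref{Normal}. By \eqref{Intertwine} we have $g'\alpha(q)=q_\eps(\alpha(x))$. The eigenvalues of $\alpha(x)$ are among those of $x$, so $\alpha(x)$ is admissible. Hence $\alpha(q)$ is extremal, and
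\begin{equation}\label{Natural}
B_{\Sh_V}(q)=m(x),\qquad B_{\Sh_W}(\alpha(q))=m(\alpha(x)).
\end{equation}

(ii) The eigenvalues of $x$ and $\alpha(x)$ have the same sign $s$. If $\alpha$ is balanced, then \eqref{Calculus} gives
\[\av_W(\log(s\alpha(x)))=\av_W(\alpha(\log(sx)))=\av_V(\log(sx)),\]
so $m(\alpha(x))=m(x)$ by \eqref{Mean}.

(iii) We have $\Dca_{V_1}\times\Dca_{V_2}=\Dca_{V_1\oplus V_2}$, and both projections are homomorphisms. By \eqref{Natural}, the claim reads $\det(x_1,x_2)=\det x_1\cdot\det x_2$, which is clear.

(iv) For $V=\R$ both sides are invariant under $G_V$, and $[0:\eps:\infty:\eps x]=x=m(x)$.

\subsection{Uniqueness}
Let $\{B'_{\Sh}\}$ be any continuous family satisfying (i)--(iv). Isomorphisms are balanced and tight, so it suffices to show that $B'_{\Sh_V}(q_\eps(x))=m(x)$ for admissible $x=\sum\lambda_jc_j$. Here $\lambda=(\lambda_j)$ lies in $I^r$ for some component $I$ of $\R\setminus\{0,1\}$. The homomorphism $\R^r\to V$ defined by the frame is balanced and induces a maximal polydisc. Thus (ii) gives
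\[B'_{\Sh_V}(q_\eps(x))=B'_{(S^1)^r}(q_\eps(\lambda))=:m'(\lambda).\]
By (iii), (iv) and induction on $r$,
\begin{equation}\label{Power}
m'(\lambda)^r=\lambda_1\cdots\lambda_r=m(\lambda)^r.
\end{equation}
So $m'/m$ is a continuous function from the connected set $I^r$ to $\{\pm1\}$. It equals $1$ on the diagonal, by (iv) and by (ii) applied to $\D\to\D^r$. Hence $m'(\lambda)=m(\lambda)=m(x)$, and Theorem \ref{Main} is proved.\qed

\subsection{The role of continuity}
Equation \eqref{Power} was obtained without continuity, so (i)--(iv) alone determine $B_{\Sh}^{\rk\Dca}$. In even rank they do not determine the sign.

\begin{example}\label{ExCont}
Change the sign of $B_{\Sh}(q)$ whenever, in the normal form of $q$, half of the eigenvalues of $x$ equal $2$ and the other half equal $3$. The proportion of eigenvalues equal to $\lambda$ is $\av_V(F(x))$, where $F$ is the indicator function of $\{\lambda\}$. It is preserved by balanced homomorphisms, so (i) and (ii) still hold. Signs are changed only in even rank, so $B_{\Sh}^{\rk\Dca}$ is unchanged, and (iii) and (iv) still hold as well. Yet on the bidisc the new family takes the value $-\sqrt6$ at $q_1((2,3))$, in place of $\sqrt6$.
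\end{example}

\section{Translation lengths and well-displacing}\label{SecWD}

In this section we prove Theorem \ref{WD}. We first derive a four-term formula and a bound for periods from the normal form, and then pull the cross ratio back to the circle.

\subsection{Determinants and periods}
We use the identities
\begin{equation}\label{DetId}
\det(P(y)v)=\det(y)^2\det v,\qquad |\det(u^{-1}-v^{-1})|=\frac{|\det(u-v)|}{|\det u\,\det v|}.
\end{equation}
On each simple ideal the first is \cite[Prop.~III.4.2]{FK}, and the second follows by taking determinants in Hua's identity $P(u^{-1}-v^{-1})=P(u)^{-1}P(u-v)P(v)^{-1}$ \cite[Lemma X.4.4]{FK}. Since $\eps P(y)$ maps $b'$ to $e$ and $d'$ to $x$ in \eqref{Explicit}, the first identity gives $\det x=\det d'/\det b'$. The second then gives, for every extremal quadruple of finite points,
\begin{equation}\label{FourTerm}
|B_{\Sh_V}(a,b,c,d)|^r=\left|\frac{\det(a-d)\det(c-b)}{\det(c-d)\det(a-b)}\right|.
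\end{equation}

\begin{proposition}\label{Period}
Fix a $G_V$-invariant Riemannian metric on $\Dca_V$. There is $C>0$ such that, whenever $g\in G_V$ fixes $a$ and $c$ and $(a,b,c,gb)$ is extremal,
\[\log B_{\Sh_V}(a,b,c,gb)\leq C\cdot\tau_{\Dca_V}(g).\]
\end{proposition}
\begin{proof}
Put $h(z):=\log m({\rm Im}\,z)$ on the tube. By \eqref{DetId}, an automorphism $f$ as in Lemma \ref{Rigid} satisfies $h\circ f=h+\log m(y^2)$. In particular $dh$ is invariant under affine maps, so its norm is a constant $C$.

After conjugating $g$ we may assume $(a,b,c,gb)=q_\eps(x)$. Then $g=P(y)\alpha$ by Lemma \ref{Rigid}, and $x=y^2$. For every $z$ in the tube we obtain
\[\log B_{\Sh_V}(a,b,c,gb)=\log m(y^2)=h(gz)-h(z)\leq C\cdot d(z,gz).\qedhere\]
\end{proof}

Up to a factor, $h$ is a Busemann function; compare the treatment of periods in \cite{Beyrer}.

\subsection{Maximal representations}
Fix a hyperbolization $\Sigma=\Gamma\backslash\D$, of curvature $-1$. Let $\omega_\Dca$ be the K\"ahler form of the invariant metric whose minimal holomorphic sectional curvature is $-1$ on each irreducible factor. A representation $\rho:\Gamma\to{\rm Aut}(\Dca)^0$ is \emph{maximal} if
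\[\frac1{2\pi}\int_\Sigma f^*\omega_\Dca=|\chi(\Sigma)|\cdot\rk\Dca\]
for one, hence every, smooth equivariant map $f:\D\to\Dca$. We need the following parts of \cite[Thms.~5 and 8]{BIW}.

\begin{theorem}[Burger--Iozzi--Wienhard]\label{ThmBIW}
If $\rho$ is maximal, then $\rho(\Gamma)$ stabilizes a maximal subdomain of tube type, and there is an equivariant map $\phi:S^1\to\Sh$ taking positively oriented triples to maximal triples.
\end{theorem}

The compactness argument below is a variant of Labourie's \cite{Lab}, with monotonicity in place of continuity. The view of a cross ratio as a mass on boxes comes from the theory of geodesic currents; see \cite{MZ} and, for discontinuous cross ratios, \cite{BIPP}.

\begin{proof}[Proof of Theorem \ref{WD}]
Each $\gamma\neq1$ has a conjugate whose axis passes within ${\rm diam}\,\Sigma$ of a fixed base point of $\D$. By the Milnor--\v Svarc lemma \cite[Prop.~I.8.19]{BH}, $l_S$ is therefore bounded above by an affine function of $\tau_\D$. So it suffices to find $\kappa>0$ with
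\begin{equation}\label{Goal}
\tau_\Dca(\rho(\gamma))\geq\kappa\cdot(\tau_\D(\gamma)-1)\qquad(\gamma\in\Gamma\setminus\{1\}).
\end{equation}

Assume first that $\Dca=\Dca_V$, with any $G_V$-invariant Riemannian metric. A \emph{box} is a product $Q=[c,a]\times[b,d]$ of two disjoint, positively oriented, nondegenerate closed arcs of $S^1$. Put
\[\beta_0(Q):=\log[a:b:c:d],\qquad\beta(Q):=\log B_{\Sh}(\phi(a),\phi(b),\phi(c),\phi(d)).\]
The triples $(a,b,c)$ and $(b,d,c)$ are positively oriented. By \eqref{Maslov}, the image quadruple thus has a normal form $q_1(x)$ in which all eigenvalues of $x$ exceed $1$. Hence $\beta(Q)>0$. Moreover, $\beta$ is $\Gamma$-invariant. It is additive under subdivision of either arc, as one sees from \eqref{FourTerm} after a rotation which makes the five points involved finite. In particular, $\beta$ is monotone under inclusion.

All boxes close to a given one contain a fixed smaller box, so $\beta$ is locally bounded away from $0$. The boxes with $\beta_0=1$ are parametrized by the positively oriented triples $(a,b,c)$, on which $\Gamma$ acts cocompactly. Therefore $\beta\geq\delta$ on these boxes, for some $\delta>0$. Subdividing the second arc, we get for every box
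\[\beta(Q)\geq\delta\lfloor\beta_0(Q)\rfloor\geq\delta(\beta_0(Q)-1).\]
Let $\gamma^-$ and $\gamma^+$ be the repelling and attracting fixed points of $\gamma$, and choose $\xi$ so that $(\gamma^-,\xi,\gamma^+)$ is positively oriented. For $Q=[\gamma^+,\gamma^-]\times[\xi,\gamma\xi]$ we have $\beta_0(Q)=\tau_\D(\gamma)$, while $\beta(Q)\leq C\tau_\Dca(\rho(\gamma))$ by Proposition \ref{Period}. This proves \eqref{Goal} with $\kappa=\delta/C$.

In general, let $\mathcal T\subset\Dca$ be the subdomain given by Theorem \ref{ThmBIW}, with the induced metric. It is totally geodesic, has the same rank as $\Dca$, and $\omega_\Dca$ restricts to $\omega_{\mathcal T}$. A normal subgroup of some finite index $n$ in $\Gamma$ acts on it through ${\rm Aut}(\mathcal T)^0$. This action is maximal, since the equivariant map $f$ may be chosen with values in $\mathcal T$. The nearest point projection onto $\mathcal T$ is equivariant and $1$-Lipschitz \cite[Prop.~II.2.4]{BH}. Together with the tube type case this gives
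\[n\,\tau_\Dca(\rho(\gamma))\geq\tau_\Dca(\rho(\gamma^n))\geq\tau_{\mathcal T}(\rho(\gamma^n))\geq\kappa\cdot(n\,\tau_\D(\gamma)-1),\]
and \eqref{Goal} follows.
\end{proof}

\end{document}
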